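\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\NG}{N\Gamma}
\newcommand{\G}{\mathcal G}
\newcommand{\id}{\mathrm{id}}

\title[Secondary stability via one-sided arcs]{Secondary stability for mapping class groups of nonorientable surfaces via one-sided arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vistrup's secondary stability theorem for mapping class groups of nonorientable surfaces, with a filtration of Wahl's complex of one-sided arcs in place of cellular $E_2$-algebras. The argument also shows that the orientable summand in the theorem can be omitted, and it allows any number of boundary components.
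\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Surfaces in this paper are compact and connected, with nonempty boundary. The \emph{mapping class group} $\Gamma(S)$ consists of the homeomorphisms of $S$ that restrict to the identity on $\partial S$, up to isotopy through such. We write $S_{h,r}$ for the orientable surface of genus $h$, and $N_{g,r}$ for the nonorientable surface of genus $g\geq1$, with $r\geq 1$ boundary components. Their mapping class groups are $\Gamma_{h,r}$ and $\NG_{g,r}$. We abbreviate the M\"obius band $N_{1,1}$ to $M$ and the one-holed torus $S_{1,1}$ to $T$. Homology has integer coefficients unless others are displayed.

Boundary sum with $T$ induces a homomorphism $\Gamma_{h-1,1}\to\Gamma_{h,1}$, which Harer \cite{Harer} showed to be a homology isomorphism in a range. After an improvement by Ivanov \cite{Ivanov}, Boldsen \cite{Boldsen} proved that
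\begin{equation}\label{eq:harer}
H_d(\Gamma_{h,1},\Gamma_{h-1,1})=0\qquad\text{for }3d\leq 2h-2.
\end{equation}
Harr, Vistrup and Wahl \cite[Theorem A]{HVW} have given a short proof of this. Galatius, Kupers and Randal-Williams \cite{GKRW} reached $3d\leq 2h-1$ by means of cellular $E_2$-algebras.

A nonorientable surface can be enlarged by $M$ or by $T$. This gives the \emph{crosscap} and \emph{torus hole stabilization maps}
\[
\NG_{g-1,r}\to\NG_{g,r}\qquad\text{and}\qquad\NG_{g-2,r}\to\NG_{g,r}.
\]
Wahl \cite{Wahl} established homological stability for these groups with slope $\frac14$, and Randal-Williams \cite{RW} raised the slope to $\frac13$. Vistrup \cite{Vistrup} then found that the relative homology of each kind of stabilization is stable under the other kind, in a range that extends beyond ordinary stability. We reprove his main theorem in the following form. The maps are defined in Section~\ref{sec:maps}.

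\begin{maintheorem}\label{thm:A}
Let $g\geq4$ and $r\geq1$. The secondary stabilization map
\[
\mu: H_d(\NG_{g-1,r},\NG_{g-3,r})\to H_d(\NG_{g,r},\NG_{g-2,r})
\]
is onto when $\frac dg<\frac13$ and bijective when $\frac{d+1}g<\frac13$. For odd $g=2h+1$, both conclusions also hold for
\[
(\mu,\mu_{\mathrm{or}}): H_d(\NG_{g-1,1},\NG_{g-3,1})\oplus H_d(\Gamma_{h,1},\Gamma_{h-1,1})\to H_d(\NG_{g,1},\NG_{g-2,1}).
\]
\end{maintheorem}

The first statement for $r=1$ and even $g$, together with the second statement, is \cite[Theorem A]{Vistrup}. The first statement for odd $g$ shows that the orientable summand is not needed for surjectivity. As in \cite{Vistrup}, there is a consequence for ordinary stability.

\begin{maincorollary}\label{cor:B}
If $d\geq0$ and $g\geq 3d+3$, then $H_d(\NG_{g,r},\NG_{g-2,r})=0$.
\end{maincorollary}

We also obtain the companion result \cite[Theorem C]{Vistrup}, which is stated there for even $g$ and $r=1$.

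\begin{maintheorem}\label{thm:C}
Let $g\geq4$ and $r\geq1$. The secondary stabilization map
\[
\tau: H_d(\NG_{g-2,r},\NG_{g-3,r})\to H_d(\NG_{g,r},\NG_{g-1,r})
\]
is onto when $\frac dg<\frac13$ and bijective when $\frac{d+1}g<\frac13$.
\end{maintheorem}

The proof in \cite{Vistrup} rests on the theory of cellular $E_2$-algebras, a new connectivity theorem for separating arcs, Cohen's calculation of the homology of free $E_2$-algebras, and a presentation of $\NG_{g,1}$. We use none of these. Apart from standard facts about cutting surfaces, our input is one connectivity theorem of Wahl (Theorem~\ref{thm:wahl}). The classical range \eqref{eq:harer} enters only at the end, to see that the orientable summand is zero where injectivity is asserted.

The idea is as follows. The orbits of simplices in Wahl's complex can be matched in pairs, so that each pair contributes the relative homology of a crosscap stabilization of a cut surface. A pair indexed by $p\geq2$ arcs lowers the homological degree by $p-1$ and the genus by at most $2p-1$. The inequality $2p-1\leq3(p-1)$ gives crosscap stability for $g\geq3d+2$. It is strict unless $p=2$, so on the remaining line $g=3d+1$ only edges can contribute. The matching is compatible with adding a torus hole, and the edges reduce the theorem on this line to the case $(g,d)=(4,1)$, which we check by hand.

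\subsection{The secondary stabilization maps}\label{sec:maps}

We recall the construction of \cite[\S1.1]{Vistrup}. Let $F$ be a surface with a chosen boundary interval, and form boundary sums $\oplus$ by placing further summands in a row to the right of that interval. The half twist $\beta:T\oplus M\to M\oplus T$ exchanges the two summands; its direction will not matter. There is a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Gamma(F)\ar[r]\ar[d]&\Gamma(F\oplus M)\ar[d]\\
\Gamma(F\oplus T)\ar[r]&\Gamma(F\oplus M\oplus T).
\end{tikzcd}
\end{equation}
Three of the maps extend by the identity. The bottom map extends by the identity to $F\oplus T\oplus M$ and then conjugates by $\id_F\oplus\beta$.

\begin{definition}
For $F=N_{g-3,r}$, the map $\mu$ goes from the relative homology of the left column of \eqref{eq:square} to that of the right column, and $\tau$ goes from the relative homology of the top row to that of the bottom row. For $g=2h+1$, the map $\mu_{\mathrm{or}}$ is defined like $\mu$, with $F=S_{h-1,1}$ and an identification $F\oplus M\cong N_{g-2,1}$.
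\end{definition}

\subsection{Organization of the paper}

\begin{enumerate}
\item Section~\ref{sec:arcs} constructs the filtration and deduces crosscap stability.
\item Section~\ref{sec:ident} puts the square \eqref{eq:square} into a symmetric form and introduces the groups that measure the failure of secondary stability.
\item Section~\ref{sec:low} treats genus four.
\item Section~\ref{sec:vanishing} proves that those groups vanish in a range, and derives the results above.
\end{enumerate}

\subsection{Attribution}

The use of an iterated cofiber to encode both secondary maps is taken from \cite{Vistrup}. Slope $\frac13$ crosscap stability (Proposition~\ref{prop:crosscap}) is due to Randal-Williams \cite{RW}; we include a proof because the filtration gives it in a few lines. The arguments of \cite{RW} and \cite{HVW} pass to subcomplexes of arcs with a prescribed order, whose connectivity is found by a genus count similar to ours. Working with all orbits at once is closer to \cite{Harer,Boldsen}, where orbits are indexed by permutations, and our matching is an analogue of the usual contraction of the complex of permutations. The cancellation of face maps in Lemma~\ref{lem:pieces} is Quillen's standard device.

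\section{The complex of one-sided arcs}\label{sec:arcs}

Write $S-\sigma$ for the surface obtained by cutting $S$ along a collection of arcs $\sigma$. A \emph{summand at} an interval $J\subset\partial S$ is a copy of $M$ or $T$ in $S$ that meets $\partial S$ exactly in $J$. We use two standard facts; compare \cite[\S4]{Wahl}.

\begin{enumerate}
\item[(S1)] If $P$ and $P'$ are homeomorphic surfaces, either nonorientable or copies of $T$, then every homeomorphism $\partial P\to\partial P'$ extends to a homeomorphism $P\to P'$. In particular, if two homeomorphic summands at $J$ both have nonorientable complement, then a boundary-fixing homeomorphism of $S$ takes one to the other.
\item[(S2)] A collection $\sigma$ of non-isotopic essential arcs with disjoint interiors is determined, up to ambient isotopy, by the isotopy classes of its members. The group $\Gamma(S-\sigma)$ injects into $\Gamma(S)$, and its image is the subgroup fixing each of these classes.
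\end{enumerate}

\subsection{Arc systems and their words}

Let $S=N_{g,r}$. Fix a point $b\in\partial S$ and a direction along $\partial S$ at $b$. From now on, an \emph{arc} is a one-sided simple loop based at $b$ that meets $\partial S$ only at $b$.

\begin{definition}
A \emph{system} is a finite, possibly empty, set $\sigma$ of isotopy classes of arcs, represented by arcs that are disjoint away from $b$, such that $S-\sigma$ is connected and nonorientable. The nonempty systems are the simplices of a simplicial complex $\G(S)$.
\end{definition}

\begin{theorem}[{Wahl \cite[Theorem 3.3]{Wahl}}]\label{thm:wahl}
The complex $\G(N_{g,r})$ is $(g-3)$-connected.
\end{theorem}

In Wahl's notation this is $\G(S,\vec\Delta)$, with $\vec\Delta$ a single oriented point. The same case is used in \cite[Appendix A]{RW}.

The $2p$ ends of a system of $p$ arcs are linearly ordered at $b$, and they divide a half-disk about $b$ into $2p+1$ \emph{sectors}. Reading off the ends gives the \emph{word} of the system. It has $p$ letters, each occurring twice, and we consider it up to renaming letters. For $p=2$ the possible words are $xxyy$, $xyxy$ and $xyyx$. We order the arcs of a system by their first ends. The action of $\Gamma(S)$ preserves both the word and this order.

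\begin{lemma}\label{lem:cut}
Let $\sigma$ be a system of $p$ arcs, with word $w$.
\begin{enumerate}
\item[(a)] The systems with word $w$ form a single $\Gamma(S)$-orbit, and the stabilizer of $\sigma$ is $\Gamma(S-\sigma)$.
\item[(b)] If $p\geq1$, then $S-\sigma$ has genus at least $g-2p+1$. If $w=xxyy$, it has genus $g-2$.
\item[(c)] If $S-\sigma$ has genus at least $2$, there is an arc $e$ with both ends in the first sector such that $\sigma^+=\{e\}\cup\sigma$ is a system. The inclusion $\Gamma(S-\sigma^+)\to\Gamma(S-\sigma)$ is a crosscap stabilization map.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every arc is one-sided, so $w$ determines a regular neighborhood of $\partial S\cup\sigma$, together with the arcs in it, up to a homeomorphism fixing $\partial S$. The complement of the neighborhood is connected and nonorientable, and $w$ determines its boundary and Euler characteristic. Now (S1) gives transitivity. A mapping class preserving $\sigma$ preserves the order of its arcs, so (S2) identifies the stabilizer.

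(b) Cut along one arc at a time. Each cut raises the Euler characteristic by one and changes the number of boundary components by at most one, so it lowers the genus by at most two. If the two ends of the arc lie in a single sector of the arcs already cut, then the cut removes a summand $M$ and lowers the genus by exactly one. This applies to the first cut, and to both cuts when $w=xxyy$.

(c) Split off from $S-\sigma$ a summand $M$ at the first sector, with nonorientable complement, and let $e$ be a one-sided arc in it.
\end{proof}

Suppose that two arcs $x,y$ are disjoint away from $b$ and have their ends in the order $xxyy$. We do not require them to form a system. A wedge at $b$ containing the four ends, together with thin bands along $x$ and $y$, is a subsurface $K(x,y)\cong N_{2,1}$.

\begin{lemma}\label{lem:swap}
Some element of $\Gamma(K(x,y))$ takes $x$ to $y$.
\end{lemma}

\begin{proof}
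Cutting $K(x,y)$ along either arc leaves a M\"obius band. Thus $\{x\}$ and $\{y\}$ are systems in $K(x,y)$, and Lemma~\ref{lem:cut}(a) applies.
\end{proof}

\subsection{A filtration by words}

Let $C(S)$ be the augmented simplicial chain complex of $\G(S)$, graded so that systems of $p$ arcs have degree $p$. Its differential is $\partial_1-\partial_2+\cdots$, where $\partial_i$ deletes the $i$th arc. Let $C^w(S)$ be the span of the systems with word $w$.

For a complex $E$ of $\Gamma(S)$-modules, $H_k(\Gamma(S);E)$ denotes the homology of the total bar complex with coefficients in $E$. By Theorem~\ref{thm:wahl}, $C(S)$ is exact in degrees at most $g-2$. Hence
\begin{equation}\label{eq:acyclic}
H_k(\Gamma(S);C(S))=0\qquad\text{for }k\leq g-2.
\end{equation}

Write a word as
\[
w=a_1a_1\,a_2a_2\cdots a_fa_f\,v
\]
with $f=f(w)\geq0$ as large as possible, and let $t$ be the number of distinct letters in $v$. Call $w$ \emph{even} or \emph{odd} according to the parity of $f$. Prefixing a new doubled letter, $w\mapsto w^+=eew$, is a bijection from even words to odd words.

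Give $w$ the weight $(t,\lfloor f/2\rfloor)$, and order weights lexicographically. Deleting a letter of $v$ lowers $t$. Deleting one of the $a_i$ leaves $v$ unchanged and lowers $f$ by one. So a face never has greater weight, and it has the same weight exactly when $f$ is odd and one of the $a_i$ is deleted.

It follows that weight defines a finite filtration of $C(S)$ by $\Gamma(S)$-subcomplexes. The associated graded is the direct sum, over even words $w$, of the two-term complexes
\[
E_w(S)=\Bigl[\,C^{w^+}(S)\xrightarrow{\ \partial_1-\partial_2+\cdots+\partial_{f(w)+1}\ }C^w(S)\,\Bigr].
\]
If $w$ has $p$ letters, then $E_w(S)$ lies in degrees $p+1$ and $p$. The bottom stage of the filtration is $E_\emptyset(S)$, the complex of the empty word.

\begin{lemma}\label{lem:pieces}
Let $\sigma$ be a system of $p$ arcs whose word $w$ is even, and suppose that $S-\sigma$ has genus at least $2$.
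\begin{enumerate}
\item[(a)] If $H_q(\Gamma(S-\sigma),\Gamma(S-\sigma^+))=0$, then $H_{q+p}(\Gamma(S);E_w(S))=0$.
\item[(b)] If $f(w)=0$, then the maps $z\mapsto z\otimes\sigma$ and $z\mapsto z\otimes\sigma^+$ on bar complexes induce an isomorphism
\[
H_q(\Gamma(S-\sigma),\Gamma(S-\sigma^+))\cong H_{q+p}(\Gamma(S);E_w(S)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}(a) and Shapiro's lemma, the two maps in (b) induce isomorphisms
\[
H_*(\Gamma(S-\sigma))\cong H_*(\Gamma(S);C^w(S)),\qquad
H_*(\Gamma(S-\sigma^+))\cong H_*(\Gamma(S);C^{w^+}(S)).
\]
Since $\partial_1\sigma^+=\sigma$, they carry the inclusion of stabilizers to $\partial_1$, already on chains. This proves (b).

For (a), let $1\leq i\leq f(w)$, and let $x,y$ be the $i$th and $(i+1)$st arcs of $\sigma^+$. Their four ends are consecutive and in the order $xxyy$, so we may take $K(x,y)$ to meet the other arcs only at $b$. Lemma~\ref{lem:swap} gives an element $u$ supported in $K(x,y)$ with $u\,\partial_{i+1}\sigma^+=\partial_i\sigma^+$. It commutes with $\Gamma(S-\sigma^+)$, whose elements can be supported away from $K(x,y)$.

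The simultaneous action of $u$ on the group, by conjugation, and on the coefficients is trivial on homology. Therefore $z\otimes\partial_{i+1}\sigma^+$ and $z\otimes\partial_i\sigma^+$ are homologous for every cycle $z$ of $\Gamma(S-\sigma^+)$. The differential of $E_w(S)$ has an odd number of terms, so on homology it agrees with $\partial_1$. By hypothesis this map is onto in degree $q$ and injective in degree $q-1$. The long exact sequence of the two-term complex gives (a).
\end{proof}

\subsection{Consequences for crosscap stabilization}

\begin{proposition}\label{prop:crosscap}
If $d\geq0$ and $g\geq3d+2$, then $H_d(\NG_{g,r},\NG_{g-1,r})=0$ for every $r\geq1$.
\end{proposition}

We isolate the induction step, since it will be used again.

\begin{lemma}\label{lem:estimate}
Assume Proposition~\ref{prop:crosscap} in degrees at most $k-2$. Let $S=N_{g,r}$, and let $w$ be a nonempty even word. Then $H_k(\Gamma(S);E_w(S))=0$ in each of the following cases:
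\begin{enumerate}
\item[(i)] $g\geq3k-1$;
\item[(ii)] $g=3k-2$, and $w$ is neither $xyxy$ nor $xyyx$.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-letter word is odd, so $w$ has $p\geq2$ letters. There is nothing to prove unless $q=k-p\geq0$ and some system $\sigma$ has word $w$.

By Lemma~\ref{lem:cut}(b), cutting along $\sigma$ lowers the genus by at most $2p-1\leq3p-3$. If $p\geq3$ or $w=xxyy$, it lowers the genus by at most $3p-4$. In both (i) and (ii), the genus of $S-\sigma$ is therefore at least $3q+2$. As $q\leq k-2$, the assumption and Lemma~\ref{lem:cut}(c) give $H_q(\Gamma(S-\sigma),\Gamma(S-\sigma^+))=0$. Apply Lemma~\ref{lem:pieces}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crosscap}]
We use induction on $d$. Let $S=N_{g,r}$ with $g\geq3d+2$, and consider the exact sequence
\[
H_{d+1}(\Gamma(S);C(S)/E_\emptyset(S))\to H_d(\Gamma(S);E_\emptyset(S))\to H_d(\Gamma(S);C(S)).
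\]
The left group vanishes by the filtration and Lemma~\ref{lem:estimate}(i) with $k=d+1$. The right group vanishes by \eqref{eq:acyclic}. The middle group is $H_d(\NG_{g,r},\NG_{g-1,r})$ by Lemma~\ref{lem:pieces}(b).
\end{proof}

\begin{remark}
The proposition fails for $(g,d)=(4,1)$, since $H_1(\NG_{3,1})\cong(\mathbb Z/2)^2$ and $H_1(\NG_{4,1})\cong(\mathbb Z/2)^3$; see \cite[\S4.2]{Vistrup}. We do not use these calculations, but they show why the line $g=3d+1$ needs a further argument.
\end{remark}

\section{Identification of the secondary stabilization maps}\label{sec:ident}

Let $g\geq4$ and $F=N_{g-3,r}$. Attach $T$ and $M$ to $F$ along disjoint intervals in one boundary component, and call the result $T\oplus F\oplus M$. Inclusions of subsurfaces give the square
\[
\square_{g,r}:\qquad
\begin{tikzcd}
\Gamma(F)\ar[r]\ar[d]&\Gamma(F\oplus M)\ar[d]\\
\Gamma(T\oplus F)\ar[r]&\Gamma(T\oplus F\oplus M).
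\end{tikzcd}
\]
By (S1), its isomorphism type depends only on $g$ and $r$.

\begin{lemma}\label{lem:ident}
For $F=N_{g-3,r}$, the square \eqref{eq:square} is isomorphic to $\square_{g,r}$.
\end{lemma}

\begin{proof}
Regard $W=F\oplus M\oplus T$ as $F$ with a rectangle attached along its left edge $J$, in which two small disks have been replaced by $M$ and $T$. All maps in \eqref{eq:square} are injective, so it suffices to identify the three subgroups of $\Gamma(W)$. The first is $\Gamma(F)$.

The subgroup $\Gamma(F\oplus M)$ is the mapping class group of the union of $F$, $M$ and a straight band from $J$ to $M$. The image of $\Gamma(F\oplus T)$ is the mapping class group of the union of $F$, $T$ and a band from $J$ to $T$. Because of the half twist, this second band passes to one side of $M$, and it can be taken disjoint from the first.

The union of these two subsurfaces is a copy of $T\oplus F\oplus M$. We recover $W$ from it by attaching a disk along a boundary interval, which does not change the mapping class group.
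\end{proof}

Let $H_*(\square_{g,r})$ be the homology of the iterated mapping cone of the square of bar complexes. Forming the cones in either order, and using Lemma~\ref{lem:ident}, we get long exact sequences
\begin{align}
\cdots\to H_d(\NG_{g-1,r},\NG_{g-3,r})&\xrightarrow{\mu}H_d(\NG_{g,r},\NG_{g-2,r})\to H_d(\square_{g,r})\to\cdots,\label{eq:mu}\\
\cdots\to H_d(\NG_{g-2,r},\NG_{g-3,r})&\xrightarrow{\tau}H_d(\NG_{g,r},\NG_{g-1,r})\to H_d(\square_{g,r})\to\cdots.\label{eq:tau}
\end{align}
When we use arcs in $F\oplus M$ or $T\oplus F\oplus M$, the point $b$ lies on the free boundary of $M$. A one-sided arc in $M$ then has stabilizer $\Gamma(F)$ or $\Gamma(T\oplus F)$, respectively.

\section{A low-dimensional calculation}\label{sec:low}

\begin{proposition}\label{prop:four}
The map $\tau:H_1(\NG_{2,r},\NG_{1,r})\to H_1(\NG_{4,r},\NG_{3,r})$ is onto for every $r\geq1$.
\end{proposition}

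\begin{proof}
Let $F=N_{1,r}$ and $S=T\oplus F\oplus M$. The target of $\tau$ is the cokernel of $H_1(\Gamma(T\oplus F))\to H_1(\Gamma(S))$. It is therefore enough to show that the normal subgroup $\Lambda$ generated by $\Gamma(T\oplus F)$ and $\Gamma(F\oplus M)$ is all of $\Gamma(S)$.

First, $\Lambda$ contains every mapping class supported in a subsurface $K\cong N_{2,1}$. To see this, shrink $K$ into the interior of $S$. Its complement is connected, and by Euler characteristic it is $N_{2,r+1}$ or $S_{1,r+1}$. In the first case the complement contains a M\"obius summand at the interval $M\cap\partial S$. In the second it contains a torus summand at $T\cap\partial S$. Either summand has nonorientable complement in $S$, because that complement contains $K$. By (S1), a boundary-fixing homeomorphism takes the summand to $M$ or to $T$, and so takes $K$ into $T\oplus F$ or into $F\oplus M$.

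Now let $\{x,y\}$ be an edge of $\G(S)$. The surface $S-\{x,y\}$ is nonorientable, so it contains a one-sided arc $e$ with both ends in the first sector. The ends of $e$ and $x$ come in the order $eexx$, and those of $e$ and $y$ in the order $eeyy$. By Lemma~\ref{lem:swap} and the previous paragraph, both $x$ and $y$ lie in the $\Lambda$-orbit of $e$.

Since $\G(S)$ is connected by Theorem~\ref{thm:wahl}, the group $\Lambda$ acts transitively on its vertices. It also contains the vertex stabilizer $\Gamma(T\oplus F)$. Hence $\Lambda=\Gamma(S)$.
\end{proof}

\section{Vanishing for the stabilization square}\label{sec:vanishing}

\begin{theorem}\label{thm:vanishing}
Let $g\geq4$ and $r\geq1$. Then $H_d(\square_{g,r})=0$ for $3d<g$.
\end{theorem}

\begin{proof}
We use induction on $d$, for all $g$ and $r$ at once. Since $g-2\geq3(d-1)+2$, Proposition~\ref{prop:crosscap} gives $H_{d-1}(\NG_{g-2,r},\NG_{g-3,r})=0$. So $H_d(\square_{g,r})$ is the cokernel of $\tau$ in \eqref{eq:tau}. This cokernel vanishes if $g\geq3d+2$, by Proposition~\ref{prop:crosscap}, and if $(g,d)=(4,1)$, by Proposition~\ref{prop:four}. We may thus assume that $g=3d+1$ and $d\geq2$.

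Put $S=F\oplus M$ and $\widehat S=T\oplus S$, of genus $g-2$ and $g$. A system in $S$ is a system in $\widehat S$ with the same word. We get a filtered map $C(S)\to C(\widehat S)$, equivariant for $\Gamma(S)\to\Gamma(\widehat S)$. Let $E$ be $C$, $C/E_\emptyset$ or one of the $E_w$, and write $\overline H_*(E)$ for the homology of the mapping cone of the induced map of total bar complexes. There are exact sequences
\begin{equation}\label{eq:cone}
H_k(\Gamma(\widehat S);E(\widehat S))\to\overline H_k(E)\to H_{k-1}(\Gamma(S);E(S)).
\end{equation}
We have $d\leq g-2$ and $d-1\leq g-4$, so \eqref{eq:acyclic} gives $\overline H_d(C)=0$. The chain maps of Lemma~\ref{lem:pieces}(b) commute with the inclusion $S\subset\widehat S$, so $\overline H_d(E_\emptyset)\cong H_d(\square_{g,r})$.

\begin{claim}
$\overline H_{d+1}(E_w)=0$ for every nonempty even word $w$.
\end{claim}

Suppose first that $w$ is neither $xyxy$ nor $xyyx$, and take $k=d+1$ in \eqref{eq:cone}. The left group vanishes by Lemma~\ref{lem:estimate}(ii), because $\widehat S$ has genus $3(d+1)-2$. The right group vanishes by Lemma~\ref{lem:estimate}(i), because $S$ has genus $3d-1$.

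Now let $w$ be $xyxy$ or $xyyx$, so that $f(w)=0$. We may assume that some system $\sigma$ in $\widehat S$ has word $w$, since otherwise both $E_w(S)$ and $E_w(\widehat S)$ are zero. By Lemma~\ref{lem:cut}(b), we have $\widehat S-\sigma\cong N_{g',r'}$ with
\[
g'\geq g-3=3(d-1)+1\geq4.
\]
This surface contains a torus summand at $T\cap\partial\widehat S$ with nonorientable complement. By (S1), we may move $\sigma$ by a mapping class so that this summand is $T$. Then $\sigma$ is a system in $S$, and $S-\sigma$ has genus $g'-2\geq2$. Choose $\sigma^+$ in $S$ as in Lemma~\ref{lem:cut}(c).

The first sector of $\sigma$ lies on the same boundary component of $S-\sigma$ as the interval along which $T$ is attached: one reaches that interval by following $\partial S$ backwards from $b$. Hence the square of stabilizers
\[
\begin{tikzcd}
\Gamma(S-\sigma^+)\ar[r]\ar[d]&\Gamma(S-\sigma)\ar[d]\\
\Gamma(\widehat S-\sigma^+)\ar[r]&\Gamma(\widehat S-\sigma)
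\end{tikzcd}
\]
is a copy of $\square_{g',r'}$. Lemma~\ref{lem:pieces}(b), applied to both rows with $p=2$, gives
\[
\overline H_{d+1}(E_w)\cong H_{d-1}(\square_{g',r'}).
\]
This is zero by the induction hypothesis, which proves the claim.

The claim and the filtration give $\overline H_{d+1}(C/E_\emptyset)=0$. Therefore $H_d(\square_{g,r})\cong\overline H_d(E_\emptyset)$ injects into $\overline H_d(C)=0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
By Theorem~\ref{thm:vanishing}, the group $H_d(\square_{g,r})$ vanishes if $3d<g$, and $H_{d+1}(\square_{g,r})$ vanishes as well if $3(d+1)<g$. The sequences \eqref{eq:mu} and \eqref{eq:tau} give the assertions about $\mu$ and $\tau$.

Now let $g=2h+1$ and $r=1$. The map $(\mu,\mu_{\mathrm{or}})$ is onto whenever $\mu$ is. If $3(d+1)<g$, then $3d\leq2h-3$, so $H_d(\Gamma_{h,1},\Gamma_{h-1,1})=0$ by \eqref{eq:harer}. In that range $(\mu,\mu_{\mathrm{or}})$ is just $\mu$, which is bijective.
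\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For $g\geq3d+3$, Theorem~\ref{thm:A} identifies $H_d(\NG_{g,r},\NG_{g-2,r})$ with $H_d(\NG_{g+1,r},\NG_{g-1,r})$. We may therefore take $g$ as large as we like. Because $M\oplus T\cong M\oplus M\oplus M$, the composite
\[
\NG_{g-3,r}\to\NG_{g-2,r}\to\NG_{g,r}
\]
of a crosscap and a torus hole stabilization is isomorphic to a composite of three crosscap stabilizations. For large $g$, Proposition~\ref{prop:crosscap} shows that both this composite and its first map are homology isomorphisms in degrees at most $d$. The same then holds for the second map, so its relative homology vanishes in degree $d$.
\end{proof}

\end{document}
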